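\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\Ocol}{\Omega_{\mathrm{col}}}
\newcommand{\Otot}{\Omega_{\mathrm{tot}}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\trdeg}{trdeg}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Identifiability in Dictionary Learning: A Sharp Sample Complexity for Generic Dictionaries and Polynomial Bounds under the Spark Condition}
\author{Claude}
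\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dictionary learning (DL) is the recovery of an $n\times m$ dictionary and of $N$ codes, each with $k$ nonzero entries, from their product. A basic question is how many samples make this factorization unique. Counting unknowns shows that about $mn/(n-k)$ are needed, and calculations in statistical physics predicted in 2013 that this many suffice. In contrast, the known bounds that hold for all overcomplete dictionaries with the spark condition are multiples of $\binom{m}{k}$.

We prove the prediction. For a generic dictionary, random supports, and $k/n$ bounded away from $1$, identifiability up to permutation and scaling has a sharp threshold at
$N=\max\{mn/(n-k),\,(m/k)\log m\}$.
The supports are unknown, the overcompleteness is arbitrary, and no condition is placed on competing dictionaries. We also show that $(k+1)m$ samples identify any given dictionary that satisfies the spark condition, and that a single set of $(k+1)m(m+1)$ codes identifies all such dictionaries. For fixed $k\geq4$, the last bound is optimal up to a constant factor.

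\bigskip\noindent\textbf{\textit{Index terms---}} uniqueness, sparse coding, overcomplete dictionary, bilinear inverse problem, transformation group, phase transition
\end{abstract}

\section{Introduction}
Sparse recovery with a known dictionary has a simple uniqueness theory. The picture is far less complete when the dictionary is also unknown. This problem, dictionary learning (DL), arises in models of sensory coding \cite{OF}, in blind source separation \cite{GTC}, and in adaptive signal representation \cite{AEB}. The atoms of a dictionary can always be reordered and rescaled, but they can be interpreted only if the data leave no further freedom. The number of samples needed for this has been studied for twenty years. The difficulty is that a competing factorization may use different atoms and different supports at the same time.

We use the notion of identifiability from the analysis of blind gain and phase calibration by Li, Lee and Bresler \cite{LLB}. They identify one factor of a bilinear problem up to a transformation group, and then solve a linear problem for the other factor. For the first step, they observe that any two solutions must generate the same linear space, and they extract the unknown gains from that space. Global uniqueness thereby becomes a question about the rank of a linear system. For one unknown gain vector in dimension $n$ and signals in a $k$-dimensional subspace, they show that $(n-1)/(n-k)$ samples are necessary.

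In this paper, we study the analogous count for DL, with $m$ unknown atoms in place of one gain vector. We use the space of first-order variations of the data, whose role resembles that of the column space in \cite{LLB}. We show that all solutions share this space, and that it reveals the subspace from which each sample was drawn. This gives a sufficient condition for identifiability. We then prove that random supports meet the condition as soon as the samples outnumber the unknowns and cover all the atoms, with an arbitrarily small relative margin. A related count handles dictionaries that are not generic.

The remainder of this section fixes notation, states the problem and reviews earlier results. Section \ref{sec:general} proves the general criterion. Sections \ref{sec:generic}, \ref{sec:spark} and \ref{sec:universal} treat a generic dictionary, an arbitrary dictionary, and all dictionaries at once. Section \ref{sec:discussion} lists what remains open. The probabilistic lemmas are proved in the appendices.

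\subsection{Notations}
We write $[m]=\{1,\dots,m\}$. The columns of matrices $A$, $B$ and $X$ are $a_i$, $b_i$ and $x_j$, and $A_S$ consists of the columns of $A$ indexed by $S$. The number of nonzero entries of $X$ is $\|X\|_0$. We write $\Q(A)$ for the field generated by the entries of $A$, and $\trdeg$ for transcendence degree. Logarithms are natural.

The parameters $\varepsilon,\delta\in(0,1)$ are fixed. The letter $c$ stands for positive constants that depend only on them, as do the constants in $O(\cdot)$. An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$ as $m\to\infty$, uniformly over the allowed $n$, $k$ and $N$. In asymptotic arguments, $m$ is sufficiently large.

\subsection{Problem Statement}
Let $A\in\R^{n\times m}$ be a dictionary, whose columns are called atoms, and let $X\in\R^{m\times N}$ be a matrix of codes. Given $Y=AX$, we consider
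\begin{align*}
\text{(DL)}\qquad\text{find}~~&(A',X'),\\
\text{s.t.}~~&A'X'=Y,\\
&A'\in\R^{n\times m},~X'\in\Omega.
\end{align*}
The constraint set is one of
\[
\Ocol=\{X':\|x'_j\|_0\leq k\text{ for all }j\},\qquad
\Otot=\{X':\|X'\|_0\leq\|X\|_0\}.
\]
If every code has exactly $k$ nonzero entries, then $\Ocol\subset\Otot$, so uniqueness over $\Otot$ is the stronger statement. We say that $A$ satisfies the \emph{spark condition} if $m\geq 2k$ and any $2k$ atoms are linearly independent. We study three scenarios.

(I) \emph{A generic dictionary.} The supports of the codes are random. The entries of $A$ and the nonzero entries of $X$ may avoid a set of measure zero. This covers the Gaussian and Bernoulli--Gaussian models.

(II) \emph{An arbitrary dictionary.} The matrix $A$ is any given matrix with the spark condition. The supports are designed, and only the values of the codes are generic.

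(III) \emph{Universal codes.} One matrix $X$ must work for every $A$ with the spark condition.

In no scenario are the supports revealed to the solver.

\subsection{Related Work}
Early uniqueness theorems are due to Georgiev, Theis and Cichocki \cite{GTC} and to Aharon, Elad and Bruckstein \cite{AEB}. The latter use $(k+1)\binom mk$ samples, namely $k+1$ on each support. Hillar and Sommer \cite{HS} constructed $k\binom mk^2$ universal codes. Garfinkle and Hillar \cite{GH} lowered this to $m(k-1)\binom mk+m$ by using cyclic intervals as supports, and they also proved stability. These are the best bounds known to us in Scenarios (II) and (III). We use the supports of \cite{GH} and remove the binomial coefficient. We do not address stability.

For square dictionaries, Spielman, Wang and Wright \cite{SWW} proved uniqueness from $O(n\log n)$ Bernoulli--Gaussian samples, and Cohen and Gillis \cite{CG} gave a deterministic bound of order $n^3/(n-k)^2$. For overcomplete dictionaries, polynomial sample bounds are known under incoherence or restricted isometry \cite{AGM,AV}, and for a criterion that combines the $\ell_1$ norm with a volume term \cite{SH}. Some of these results come with efficient algorithms. They do not locate the threshold.

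Sakata and Kabashima \cite{SK} and Krzakala, M\'ezard and Zdeborov\'a \cite{KMZ} predicted by the replica method that Bayes-optimal recovery succeeds down to the counting bound; see also \cite{KKMSZ}. The approximation behind those calculations was later argued to be inexact \cite{MKMZ}. We are not aware of an earlier proof of the predicted threshold, which is our Corollary \ref{cor:bernoulli}.

Sitharam, Tarifi and Wang \cite{STW} viewed DL with known supports as a rigidity problem, and arrived at the same count for local uniqueness. We also borrow from rigidity theory. The comparison of tangent spaces at a generic point is Connelly's \cite{Con}, the role of redundancy goes back to Hendrickson \cite{Hen}, and unknown combinatorics were treated by Gortler, Theran and Thurston \cite{GTT}. Our proofs use a formula for generic intersections from \cite{BGM} and a bound on zero patterns from \cite{RBG}.

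\section{Identifiability of Dictionary Learning}\label{sec:general}
\subsection{The Transformation Group and Generic Pairs}
A generalized permutation matrix is a product of a permutation matrix and an invertible diagonal matrix. These matrices act by $(A,X)\mapsto(AP,P^{-1}X)$. The action preserves $Y$ and both constraint sets.

\begin{definition}
The pair $(A,X)$ is identifiable over $\Omega$ if every solution of (DL) equals $(AP,P^{-1}X)$ for a generalized permutation matrix $P$.
\end{definition}

The two-step principle of \cite[Corollary 2.9]{LLB} takes the following form. To verify it, apply $P^{-1}$ to a solution.

\begin{lemma}\label{lem:twostep}
Suppose that every solution has $A'=AP$ for a generalized permutation matrix $P$, and that every solution with $A'=A$ has $X'=X$. Then $(A,X)$ is identifiable.
\end{lemma}

Let $S_j$ be the support of $x_j$, and let $W_j$ be the column space of $A_{S_j}$. Primes denote the same objects for $(A',X')$. We call $(A,X)$ \emph{generic} if the entries of $A$ and the nonzero entries of $X$ are algebraically independent over $\Q$. For given supports, almost every pair is generic. Define
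\[
\calT(A,X)=\bigl\{BX+[w_1,\dots,w_N]:\ B\in\R^{n\times m},\ w_j\in W_j\bigr\}.
\]
Genericity enters through the next two lemmas.

\begin{lemma}\label{lem:tangent}
If $(A,X)$ is generic and $A'X'=AX$, then $\calT(A,X)\subset\calT(A',X')$.
\end{lemma}
\begin{proof}
An element of $\calT(A,X)$ has the form $BX+A\Xi$, where $\Xi$ vanishes wherever $X$ does. In characteristic zero, a derivation can be prescribed freely on algebraically independent elements, and it extends to any field extension. Hence there is a derivation $\partial:\Q(A,X,A',X')\to\R$ with $\partial A=B$ and $\partial X=\Xi$ entrywise. It gives
$BX+A\Xi=(\partial A')X'+A'(\partial X')$,
and $\partial X'$ vanishes wherever $X'$ does.
\end{proof}

\begin{lemma}\label{lem:count}
Let $\F\subset\F'\subset\R$ be fields, and let the nonzero entries of $X$ be algebraically independent over $\F$. Suppose that, for each $j$, the nonzero entries of $x_j$ satisfy $e_j$ independent homogeneous linear equations over $\F'$. Then $\sum_j e_j\leq\trdeg_{\F}\F'$.
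\end{lemma}
\begin{proof}
We have $\|X\|_0\leq\trdeg_{\F}\F'(X)\leq\trdeg_{\F}\F'+\sum_j(|S_j|-e_j)$.
\end{proof}

\subsection{Identifiability up to the Transformation Group}
For $J\subset[N]$, consider the solution space of a linear system:
\[
\calK_J=\calK_J(A,X)=\{B\in\R^{n\times m}:\ Bx_j\in W_j\text{ for all }j\in J\}.
\]
It always contains the matrices $A\diag(\lambda)$, which come from rescaling the atoms. If no atom is zero, then $\dim\calK_J=m$ means that it contains nothing else. For $U\subset[m]$, let $\deg(U)$ be the number of indices $j$ with $U\subset S_j$. Put $d_{\min}=\min_i\deg(\{i\})$.

\begin{theorem}\label{thm:criterion}
Let $(A,X)$ be generic, with $1\leq|S_j|<n$ for all $j$. Then $(A,X)$ is identifiable over $\Otot$ if both of the following hold:
\begin{enumerate}
\item For every $j\in[N]$, $\dim\calK_{[N]\setminus\{j\}}=m$.
\item A vector that is not a multiple of an atom lies in $W_j$ for fewer than $d_{\min}$ indices $j$.
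\end{enumerate}
\end{theorem}
\begin{proof}
Condition 1 implies that every atom is used. Let $(A',X')$ be a solution. We may assume that each $A'_{S'_j}$ has independent columns and that $A'$ has no zero column. Indeed, a dependence allows us to decrease $\|X'\|_0$. Once all dependences are removed, zero columns are unused and can be replaced by nonzero ones. If the modified solution is equivalent to $(A,X)$, then it has $\|X\|_0$ nonzero entries and uses every column, so no modification took place.

The quotient of $\calT(A,X)$ by $W_1\times\dots\times W_N$ is isomorphic to $\R^{n\times m}/\calK_{[N]}$, and the same holds for $(A',X')$. Therefore
\[
\dim\calT(A,X)=\|X\|_0+m(n-1),\qquad \dim\calT(A',X')\leq\|X'\|_0+m(n-1).
\]
By Lemma \ref{lem:tangent}, the two spaces are equal and $\|X'\|_0=\|X\|_0$.

Let $w\in W'_j$. The matrix with $w$ in column $j$ and zeros elsewhere belongs to $\calT(A',X')$. It therefore equals some $BX+[w_1,\dots,w_N]$ in $\calT(A,X)$. The zero columns show that $B\in\calK_{[N]\setminus\{j\}}$, so $B=A\diag(\lambda)$. Thus $w=Bx_j+w_j\in W_j$. We have shown that
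\begin{equation}\label{eq:spans}
W'_j\subset W_j\quad\text{for all }j.
\end{equation}

Now group the columns of $A'$ by the line that they span. Each line is used at most once by sample $j$, and by \eqref{eq:spans} only if it lies in $W_j$. Since $|S_j|<n$ and $A$ is generic, $a_i\in W_j$ only if $i\in S_j$. Suppose that the lines of exactly $t\geq1$ atoms are absent from $A'$. Then $A'$ has at most $t$ other lines, and Condition 2 gives
\[
\|X'\|_0\leq\sum_{i\text{ present}}\deg(\{i\})+t(d_{\min}-1)<\|X\|_0.
\]
This is a contradiction, so $A'=AP$. Finally, if $A'=A$, then \eqref{eq:spans} gives $S'_j\subset S_j$, and so $x'_j=x_j$. Lemma \ref{lem:twostep} completes the proof.
\end{proof}

\section{DL with a Generic Dictionary}\label{sec:generic}
Throughout this section, $n\leq m$ and $1\leq k\leq(1-\delta)n$. We put
\[
N^*=\max\Bigl\{\frac{mn}{n-k},\ \frac mk\log m\Bigr\}.
\]

\subsection{Sufficient Condition}
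\begin{theorem}\label{thm:main}
Let $S_1,\dots,S_N$ be independent uniformly random $k$-subsets of $[m]$. If $N\geq(1+\varepsilon)N^*$, then w.h.p.\ every generic pair with these supports is identifiable over $\Otot$.

If $k>\log^{12}m$, the same holds for independent uniformly random supports of any prescribed sizes between $k/2$ and $k$.
\end{theorem}

The proof rests on two lemmas, both stated under the hypotheses of the theorem.

\begin{lemma}\label{lem:separation}
W.h.p., for every generic pair, a vector that is not a multiple of an atom lies in $W_j$ for at most $d_{\min}-7$ indices $j$.
\end{lemma}

\begin{lemma}\label{lem:rigid}
W.h.p., for every generic pair and every $j\in[N]$, $\dim\calK_{[N]\setminus\{j\}}=m$.
\end{lemma}

Lemma \ref{lem:separation} is proved in Appendix \ref{app:separation}. Lemma \ref{lem:rigid} is the main step, because almost none of the $N(n-k)$ equations may be wasted. For large $k$, we specialize $A$ to a block diagonal matrix and apply Lemma \ref{lem:count} to each block (Appendix \ref{app:large}). For small $k$, we degenerate the spaces $W_j$ to coordinate subspaces, and then eliminate the few remaining degrees of freedom (Appendix \ref{app:small}).

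\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemmas \ref{lem:rigid} and \ref{lem:separation} give Conditions 1 and 2 of Theorem \ref{thm:criterion}.
\end{proof}

\subsection{Necessary Condition}
The two terms of $N^*$ correspond to two familiar obstructions: too few equations, and an unused atom.

\begin{proposition}\label{pro:necessary}
\begin{enumerate}
\item If $nN-\|X\|_0<m(n-1)$, then a generic pair is not identifiable, even among pairs with the same supports.
\item If the supports are independent uniformly random $k$-subsets and $N\leq(1-\varepsilon)N^*$, then w.h.p.\ no generic pair is identifiable over $\Ocol$.
\end{enumerate}
\end{proposition}
\begin{proof}
For fixed supports, the map $(A,X)\mapsto AX$ has constant rank near a generic pair. The fiber through this pair is thus locally a manifold of dimension at least $mn+\|X\|_0-nN>m$. An equivalence class has dimension $m$, which proves the first claim.

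If the first term of $N^*$ is the larger one, then $n>k\geq\delta\log m$. Hence $N(n-k)\leq(1-\varepsilon)mn<m(n-1)$, and the first claim applies. Otherwise $k<\log m$, and the expected number of unused atoms is $m(1-k/m)^N\geq m^{\varepsilon/2}$. The events that different atoms are unused are negatively correlated. By Chebyshev's inequality, w.h.p.\ some atom is unused, and it can be replaced by any vector.
\end{proof}

\subsection{Gap Between the Sufficient and the Necessary Conditions}
Since $\varepsilon$ is arbitrary, the gap is $o(N^*)$ for both constraint sets. The obstructions in Proposition \ref{pro:necessary} persist when the supports are known. To first order, then, not knowing the supports costs no samples. In the proportional regime we obtain the threshold predicted in \cite{SK,KMZ}.

\begin{corollary}\label{cor:bernoulli}
Let $A$ have independent standard Gaussian entries. Independently, let the entries of $X$ be independent, each standard Gaussian with probability $\theta$ and zero otherwise. Suppose that $n\leq m$, $n/m\to\alpha$ and $N/m\to\nu$, where $0<\theta<\alpha$ and $0<\nu<\infty$. The probability that $(A,X)$ is identifiable over $\Otot$ tends to $1$ if $\nu>\alpha/(\alpha-\theta)$, and to $0$ if $\nu<\alpha/(\alpha-\theta)$.
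\end{corollary}
\begin{proof}
In the first case, take $k=\lfloor\theta'm\rfloor$ with $\theta'$ slightly larger than $\theta$. W.h.p.\ all supports have sizes between $k/2$ and $k$. Condition on the sizes and apply Theorem \ref{thm:main}. In the second case, w.h.p.\ $nN-\|X\|_0=(\alpha-\theta+o(1))\nu m^2<m(n-1)$.
\end{proof}

\section{DL under the Spark Condition}\label{sec:spark}
We now allow any dictionary with the spark condition. Lemma \ref{lem:tangent} is no longer available, but Lemma \ref{lem:count} is.

\begin{definition}
An interval is one of the $m$ sets $\{i+1,\dots,i+k\}$, taken modulo $m$. The matrix $X$ has the cyclic pattern of multiplicity $q$ if $N=qm$ and each interval is the support of $q$ codes.
\end{definition}

\begin{lemma}\label{lem:cyclic}
Let $A$ satisfy the spark condition. Let $X$ have the cyclic pattern of multiplicity $q$, with nonzero entries algebraically independent over a field $\F\subset\R$. Suppose that $\trdeg_{\F}\F(\Pi A)\leq D$ for every $\Pi\in\Q^{(k+1)\times n}$. If $q>k+D$, then $(A,X)$ is identifiable over $\Ocol$.
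\end{lemma}
\begin{proof}
Let $(A',X')$ be a solution. Call an interval $I$ \emph{lost} if $\spn A_I$ is not spanned by $k$ columns of $A'$. Let $b$ be the number of lost intervals. We show that each lost interval frees at most $k$ parameters of $A'$, while it imposes $q$ equations.

For each line $\ell$ spanned by a column of $A'$, let $g(\ell)$ be the number of intervals $I$ with $\ell\subset\spn A_I$. Suppose that $g(\ell)\geq1$. By the spark condition, $\ell=\R Az$ for a $k$-sparse vector $z$ that is unique up to scale, and $g(\ell)$ intervals contain the support of $z$. Since $m\geq2k$, this implies
\begin{equation}\label{eq:line}
g(\ell)\leq k,\qquad \|z\|_0\leq k+1-g(\ell).
\end{equation}
There are at most $m$ lines. The span of an interval that is not lost contains at least $k$ of them. Hence
\begin{equation}\label{eq:incidence}
\sum_\ell g(\ell)\geq k(m-b),\qquad\sum_\ell\bigl(k-g(\ell)\bigr)\leq kb.
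\end{equation}

If $S_j$ is lost, then $W_j\not\subset W'_j$, because $W'_j$ is spanned by at most $k$ columns of $A'$. Choose $\Pi\in\Q^{(k+1)\times n}$ such that $\Pi W_j\not\subset\Pi W'_j$ for all these $j$, and $\Pi\ell\neq0$ for all the lines. This only requires $\Pi$ to be injective on finitely many subspaces of dimension at most $k+1$, so it is possible.

If $g(\ell)=0$, then $\Pi\ell$ has a generator with one entry equal to $1$ and $k$ other entries. If $g(\ell)\geq1$, it has a generator $\Pi Az$ in which $z$ has one entry equal to $1$ and at most $k-g(\ell)$ other nonzero entries. Adjoin all these entries to $\F(\Pi A)$, and call the result $\F'$. By \eqref{eq:incidence}, $\trdeg_{\F}\F'\leq D+kb$. For each of the $qb$ samples on lost intervals, the relation $\Pi Ax_j\in\Pi W'_j$ gives a nontrivial linear equation over $\F'$. Lemma \ref{lem:count} yields $qb\leq D+kb$, and so $b=0$.

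Now \eqref{eq:line} and \eqref{eq:incidence} show that there are $m$ lines, each with $g(\ell)=k$ and $\|z\|_0=1$. Thus $A'=AP$. If $A'=A$, the spark condition gives $X'=X$. Apply Lemma \ref{lem:twostep}.
\end{proof}

\begin{theorem}\label{thm:spark}
Let $A$ satisfy the spark condition. For almost every $X$ with the cyclic pattern and $N=(k+1)m$ columns, $(A,X)$ is identifiable over $\Ocol$.
\end{theorem}
\begin{proof}
Apply Lemma \ref{lem:cyclic} with $\F=\Q(A)$ and $D=0$. This field is countable, so the independence hypothesis holds for almost every $X$.
\end{proof}

\section{Universal Codes for DL}\label{sec:universal}
The exceptional set in Theorem \ref{thm:spark} depends on $A$. In this section, the codes are chosen first.

\subsection{Sufficient Condition}
\begin{theorem}\label{thm:universal}
Let $m\geq 2k$. Almost every $X$ with the cyclic pattern and $N=(k+1)m(m+1)$ columns has the following property. For every $n$ and every $A\in\R^{n\times m}$ with the spark condition, $(A,X)$ is identifiable over $\Ocol$.
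\end{theorem}
\begin{proof}
Apply Lemma \ref{lem:cyclic} with $\F=\Q$ and $D=(k+1)m$, the number of entries of $\Pi A$.
\end{proof}

\subsection{Necessary Condition}
The extra factor of order $m$ is unavoidable.

\begin{proposition}\label{pro:universal}
Let $k\geq4$ and $n,m\geq2k$. Suppose that every column of $X$ has exactly $k$ nonzero entries and $N\leq m^2/(2k^2)$. Then there is an $A\in\R^{n\times m}$ with the spark condition such that $(A,X)$ is not identifiable over $\Ocol$.
\end{proposition}
\begin{proof}
Some index, say $1$, belongs to at most $m/(2k)$ supports. Let $R=\{j:1\in S_j\}$. The claim is clear if $R$ is empty. Otherwise, choose disjoint sets $T_j$, $j\in R$, each of size $k-1$ and disjoint from $\bigcup_{l\in R}S_l$. Choose nonzero scalars $\lambda_j$ such that $\lambda_jx_j-\lambda_lx_l$ has support $S_j\cup S_l$ for distinct $j,l\in R$. With $\mathbf 1_T$ the indicator vector of $T$, put
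\[
z_j=\lambda_jx_j+\mathbf 1_{T_j},\qquad
C=\Bigl\{\sum_{j\in R}\gamma_jz_j:\ \sum_{j\in R}\gamma_j=0\Bigr\}.
\]
An element of $C$ with two nonzero coefficients has at least $3k-2$ nonzero entries. One with three or more has at least $3k-3$. Both numbers exceed $2k$. Hence a generic linear map $A:\R^m\to\R^n$ vanishing on $C$ satisfies the spark condition.

The vector $u=Az_j$ is the same for all $j\in R$. It is not a multiple of $a_1$, since $z_j$ has $2k-1$ nonzero entries, including the first. Replace $a_1$ by $u$. For $j\in R$, the identity $Ax_j=\lambda_j^{-1}(u-A\mathbf 1_{T_j})$ is a $k$-sparse representation in the new dictionary. The other samples are unaffected. This is an inequivalent solution.
\end{proof}

\section{Discussion}\label{sec:discussion}
We reduced identifiability in DL with unknown supports to a linear condition and an incidence condition. For generic dictionaries, this determines the sample complexity to first order at every sparsity level $k\leq(1-\delta)n$. Under the spark condition alone, we replaced bounds involving $\binom mk$ by bounds that are linear in $k$.

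Some gaps remain. We do not know the width of the transition in Theorem \ref{thm:main}, nor its location when $k/n\to1$. We do not know whether the factor $k+1$ in Theorem \ref{thm:spark} is needed. The bounds of Section \ref{sec:universal} differ by a factor of order $k^3$. Finally, our results concern exact data. They provide neither a noise bound nor an efficient algorithm.

\appendix
\section{Auxiliary Lemmas}\label{app:tools}
\begin{lemma}\label{lem:special}
Let $(A,X)$ be generic, with $|S_j|<n$. Let $A^\circ\in\R^{n\times m}$ be such that $A^\circ_{S_j}$ has independent columns for all $j\in J$. Then $\dim\calK_J(A,X)\leq\dim\calK_J(A^\circ,X)$. The left side depends only on $n$, $m$ and the supports.
\end{lemma}
\begin{proof}
For both dictionaries, $\calK_J$ is isomorphic to the kernel of
$(B,(\xi_j)_{j\in J})\mapsto(Bx_j+A_{S_j}\xi_j)_{j\in J}$.
The minors of this map are integer polynomials in $(A,X)$, so every generic pair maximizes its rank.
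\end{proof}

\begin{lemma}\label{lem:subspace}
Let $u_1,\dots,u_q\in\R^p$, where $q\geq p$ and any $p$ of the vectors are independent. Let $U\subset[q]$ be random with a permutation-invariant law. For every subspace $V\subset\R^p$,
\[
\E\dim\bigl(V\cap\spn\{u_i:i\in U\}\bigr)\leq\frac{\E|U|}{p}\dim V.
\]
\end{lemma}
\begin{proof}
Condition on $|U|=s$. The claim is clear if $s\geq p$. Order the vectors at random, and let $f(s)$ be the expected rank of the first $s$ of them in $\R^p/V$. By submodularity and exchangeability, $f$ is concave. Also $f(0)=0$ and $f(p)=p-\dim V$. For $s\leq p$, the expected dimension of the intersection is $s-f(s)\leq(s/p)\dim V$.
\end{proof}

\begin{lemma}\label{lem:hit}
Let $S_1,\dots,S_M$ be independent uniformly random subsets of $[m]$, of prescribed sizes between $k/2$ and $k$. Let $T\subset[m]$ have size $t\leq\lceil m/k\rceil$. For each $i\in T$, let $\calE_i$ be a family of sets containing $i$, with $\Prob(S_j\in\calE_i\mid i\in S_j)\geq\beta$ for all $j$. Put $h=\beta^2Mkt/(12m)$. Then at least $h$ of the $S_j$ belong to $\bigcup_i\calE_i$, except with probability $e^{-h/4}$.
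\end{lemma}
\begin{proof}
Let $Z$ count the $i\in T$ with $S_j\in\calE_i$, and let $\mu=t|S_j|/m\leq2$. Then $\E Z\geq\beta\mu$, and $\E Z^2\leq\E|S_j\cap T|^2\leq\mu+\mu^2\leq3\mu$. Hence $\Prob(Z>0)\geq\beta^2\mu/3\geq2h/M$. Apply the Chernoff bound.
\end{proof}

The \emph{type} of a list of vectors is the function that assigns to each sublist its rank.

\begin{lemma}\label{lem:types}
Fix at most $m$ vectors in $\R^p$ and append $t\leq m$ arbitrary ones. The resulting lists have at most $\exp(O(tp^2\log m))$ types.
\end{lemma}
\begin{proof}
By \cite{RBG}, $M$ polynomials of degree at most $p$ in $v$ variables have at most $\binom{Mp+v}{v}\leq(Mp+1)^v$ zero patterns. Apply this to the minors, with $M\leq2^p(2m+1)^p$ and $v=tp$.
\end{proof}

\section{Proof of Lemma \ref{lem:separation}}\label{app:separation}
We use the following formula of Brakensiek, Gopi and Makam \cite{BGM}. For generic $A\in\R^{n\times m}$ and sets $U_1,\dots,U_s\subset[m]$ of size at most $n$,
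\begin{equation}\label{eq:bgm}
\dim\bigcap_{l=1}^s\spn A_{U_l}
=\max_{\mathcal P}\Bigl(n-\sum_{P\in\mathcal P}\bigl(n-|U_P|\bigr)\Bigr),
\qquad U_P=\bigcap_{l\in P}U_l,
\end{equation}
where $\mathcal P$ ranges over the partitions of $[s]$.

Let $u$ be a vector that is not a multiple of an atom. Expand it in the basis $A_{S_j}$ of each $W_j$ that contains it. Let $U_1,\dots,U_s$ be the distinct supports of these expansions. Then $2\leq|U_l|\leq k$, and $u$ lies in at most $\sum_l\deg(U_l)$ of the $W_j$.

Suppose that $s\geq1$, and take an optimal partition in \eqref{eq:bgm}. The space $\bigcap_P\spn A_{U_P}$ is contained in the intersection on the left, and its dimension is at least the right side. The two spaces therefore coincide, so $u\in\spn A_{U_P}$ for every $P$. Uniqueness of the expansion in $A_{U_l}$ gives $U_P=U_l$ for $l\in P$. Thus all parts are singletons, and $\sum_l(n-|U_l|)\leq n-1$. It follows that
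\begin{equation}\label{eq:few}
s\leq1/\delta,\qquad\text{and}\qquad |U_l|>\delta n\ \text{ for all $l$ if }s\geq2.
\end{equation}
Let $d=\|X\|_0/m$. Each $\deg(U)$ is a sum of independent indicators. Its mean is at most $d(k/m)^{|U|-1}$, with equality for singletons.

\emph{Case 1: $k>\log^{12}m$.} Here $d\geq k/2$. Put $\gamma=\delta/8$, and fix an integer $s_0\geq2$ with $(1-\delta)^{s_0-1}\leq\gamma$. By the Chernoff bound, w.h.p.\ $\deg(U)$ is within $\gamma d$ of its mean whenever $1\leq|U|\leq s_0$. Then $d_{\min}\geq(1-\gamma)d$. If $s\leq1$, then $\sum_l\deg(U_l)\leq(1-\delta+\gamma)d$. If $s\geq2$, each $U_l$ contains a set of size $s_0$, and \eqref{eq:few} gives $\sum_l\deg(U_l)\leq2\gamma d/\delta=d/4$. Both bounds are at most $d_{\min}-7$.

\emph{Case 2: $k\leq\log^{12}m$.} Here $d\geq(1+\varepsilon)\log m$. For a sufficiently small constant $\gamma>0$,
\[
\Prob\bigl(\deg(\{i\})\leq\gamma d\bigr)\leq e^{-d(1-\gamma+\gamma\log\gamma)}=o(1/m).
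\]
With $\eta=\gamma\delta/2$, a pair $U$ satisfies
$\Prob(\deg(U)\geq\eta d)\leq(ek/(\eta m))^{\eta d}=o(m^{-2})$.
So w.h.p.\ $\sum_l\deg(U_l)\leq\eta d/\delta=\gamma d/2\leq d_{\min}-7$ for every $u$. \qed

\section{Proof of Lemma \ref{lem:rigid} for $k>\log^{12}m$}\label{app:large}
The conclusion is preserved when samples are added. We may therefore take $N=\lceil(1+\varepsilon)N^*\rceil$, so that $m\leq N=O(m)$.

\paragraph{Reduction to one block.}
Split the $n$ rows into groups of sizes between $\log^2m$ and $3\log^2m$. Partition $[m]$ into classes, assigning to a group of $p$ rows a class $Q$ of size $\lfloor pm/n\rfloor$ or $\lceil pm/n\rceil$. Let $A^\circ$ be a rational block diagonal matrix with these blocks, such that any $p$ columns of a block with $p$ rows are independent. We have
\begin{equation}\label{eq:load}
\E|S_j\cap Q|\leq(1+o(1))\,pk/n\leq(1-\delta/2)p.
\end{equation}
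By the Chernoff bound for sampling without replacement, w.h.p.\ $|S_j\cap Q|\leq p$ for all $j$ and all classes. Then each $A^\circ_{S_j}$ has independent columns. By Lemma \ref{lem:special}, it suffices to treat $A^\circ$, for which the equations decouple over the groups of rows.

Fix a group. Let $u_i\in\R^p$ be the part of column $i$ of $A^\circ$ in these rows, so that $u_i=0$ for $i\notin Q$. Let $L_j=\spn\{u_i:i\in S_j\}$. We must show that if $B\in\R^{p\times m}$ satisfies $Bx_j\in L_j$ for all but one $j$, then $b_i\in\R u_i$ for all $i$.

Replacing a column $b_i\in\R u_i$ by zero preserves the equations. So it is enough to exclude nonzero \emph{reduced} matrices, in which each $b_i$ is zero or lies outside $\R u_i$. Put
\[
e_j=\dim(L_j+\spn B_{S_j})-\dim L_j\leq p.
\]
The relation $Bx_j\in L_j$ consists of $e_j$ independent equations over $\Q(B)$. By Lemma \ref{lem:count},
\begin{equation}\label{eq:budget}
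\sum_{j=1}^Ne_j\leq\trdeg_{\Q}\Q(B)+p.
\end{equation}
We show that, with probability $1-o(1/m)$, no nonzero reduced $B$ satisfies \eqref{eq:budget}. A union bound over the groups then finishes the proof.

\paragraph{Matrices with few nonzero columns.}
Fix a set $T$ of size $1\leq t\leq\lceil m/k\rceil$ and vectors $b_i\notin\R u_i$ for $i\in T$. Let $\calE_i$ consist of the sets $S\ni i$ with $b_i\notin\spn\{u_l:l\in S\}$. Condition on $i\in S_j$. Apply Lemma \ref{lem:subspace} in $\R^p/\R u_i$ to the line spanned by $b_i$ and the random set $(S_j\cap Q)\setminus\{i\}$. It bounds the probability of $S_j\notin\calE_i$ by $(1+o(1))k/n$. Hence Lemma \ref{lem:hit} applies with $\beta=\delta/2$ and $h\geq ckt$.

The families $\calE_i$ depend only on $T$ and on the type of the list formed by the $u_l$ and the $b_i$. By Lemma \ref{lem:types}, there are $\exp(O(tp^2\log m))=\exp(o(kt))$ possibilities. Take a union bound over these and over $t$. If $B$ has more than $\lceil m/k\rceil$ nonzero columns, use only that many. With probability $1-o(1/m)$, every reduced $B$ with $t\geq1$ nonzero columns then satisfies
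\[
\sum_je_j\geq c\min\{kt,m\}.
\]
Since $\trdeg_{\Q}\Q(B)\leq pt$, this contradicts \eqref{eq:budget} when $t\leq m/p^2$.

\paragraph{Matrices with many nonzero columns.}
Let $B$ have more than $m/p^2$ nonzero columns. Start with $V=\spn B$. If a proper subspace of $V$ contains all but fewer than $m/p^3$ of the columns lying in $V$, replace $V$ by the span of the columns in that subspace, and repeat. The choices can be made to depend only on the type of $B$.

The process stops after at most $p$ steps, with at most $m/p^2$ columns outside $V$. In particular, $v=\dim V\geq1$. Describe $B$ by a basis of $V$, the coordinates of the columns in $V$, and the remaining columns. This gives
\begin{equation}\label{eq:params}
\trdeg_{\Q}\Q(B)\leq vp+vm+m/p.
\end{equation}
Put $\gamma=\varepsilon\delta/12$. We need two estimates that are uniform in $B$.

First, $V\subset\spn B_{S_j}$ for all but $\gamma N$ indices $j$. To see this, fix $B$ and draw the elements of $S_j$ one by one. Until the drawn columns lying in $V$ span $V$, at least $m/p^3$ undrawn columns in $V$ would raise their rank. So the probability of failing to span $V$ is at most
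\[
\Prob\bigl(\operatorname{Bin}(\lceil k/2\rceil,p^{-3})<p\bigr)\leq e^{-k/(16p^3)}.
\]
More than $\gamma N$ failures occur with probability at most $2^Ne^{-\gamma Nk/(16p^3)}$. This event depends only on the type of $B$, and there are $\exp(O(mp^2\log m))$ types. The union bound succeeds because $p^5\log m=o(k)$.

Second, every subspace $V\subset\R^p$ of dimension $v$ satisfies
\[
\sum_j\bigl(v-\dim(V\cap L_j)\bigr)\geq(1-k/n-2\gamma)vN.
\]
For a fixed $V$, Lemma \ref{lem:subspace}, \eqref{eq:load} and Hoeffding's inequality bound the failure probability by $e^{-2\gamma^2N}$. The event depends only on the type of the $u_i$ together with a basis of $V$. There are $\exp(O(p^3\log m))=\exp(o(N))$ such types.

Both estimates hold with probability $1-o(1/m)$, and together they give
\[
\sum_je_j\geq(1-k/n-3\gamma)vN\geq(1-3\gamma/\delta)(1+\varepsilon)vm\geq(1+\varepsilon/2)vm.
\]
By \eqref{eq:params}, this contradicts \eqref{eq:budget}. \qed

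\section{Proof of Lemma \ref{lem:rigid} for $k\leq\log^{12}m$}\label{app:small}
\paragraph{Reduction to few rows.}
Suppose that $n>n_0=\lceil8k/\varepsilon\rceil$. The hypotheses hold for $n_0$, with $\varepsilon/2$ and $\min\{\delta,1/2\}$ in place of $\varepsilon$ and $\delta$. Any $n_0$ rows of $A$ form a generic pair with $X$, and the equations $Bx_j\in W_j$ restrict to these rows. If the lemma holds for $n_0$, then $b_i$ is proportional to $a_i$ on every set of $n_0\geq2$ rows. Since $a_i$ has no zero entries, $b_i\in\R a_i$.

After renaming the constants and discarding samples, we may thus assume that $n=O(k)$ and $N=\lceil(1+\varepsilon)N^*\rceil$. Then $n$, $k$ and $d=Nk/m$ are all $O(\log^{12}m)$. Put
\[
\rho=e^{-\sqrt{\log m}},\qquad N_1=\lceil(1+\varepsilon/2)N^*\rceil.
\]
We regard $X$ as a fixed matrix, generic together with $A$, that is masked by the random supports.

\paragraph{Step 1: w.h.p.\ $\dim\calK_{[N_1]}\leq m+n\rho m$.}
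Index the rows by residues modulo $n$. For a support $S$, let the elements $i\in S$, in increasing order, each occupy the first free row among $i,i+1,i+2,\dots$. Let $O(S)$ be the set of occupied rows. This is hashing with linear probing, and $O(S)$ does not depend on the order of insertion \cite[Section 6.4]{Knuth}.

Define a dictionary $A(\tau)$ whose entry in row $r$ and column $i$ is
\[
\tau^{\,n^{m-i}\,((r-i)\bmod n)}.
\]
In the expansions of the $k\times k$ minors of $A(\tau)_S$, different assignments of rows to $S$ give different exponents, as is seen by writing them in base $n$. The smallest exponent comes from the assignment just described. Therefore $\spn A(\tau)_S$ converges, as $\tau\to0$, to the coordinate subspace on $O(S)$.

In the limit, the equations say that row $r$ of $B$ annihilates $x_j$ for all $j$ in
$J_r=\{j\leq N_1:r\notin O(S_j)\}$.
Let $\Gamma_r(T)=\{j\in J_r:S_j\cap T\neq\emptyset\}$. The rank of a matrix with generic nonzero entries is the size of a maximum matching in its support. By Hall's theorem, the solutions for row $r$ have dimension $\max_T(|T|-|\Gamma_r(T)|)$.

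Kernel dimension is upper semicontinuous, so we can apply Lemma \ref{lem:special} with small $\tau\neq0$. Let $C_r$ be the set of $i\in[m]$ congruent to $r$. Since $\sum_r|C_r|=m$,
\[
\dim\calK_{[N_1]}\leq m+\sum_r\ \max_{T\cap C_r=\emptyset}\bigl(|T|-|\Gamma_r(T)|\bigr).
\]
It remains to show that w.h.p.\ $|\Gamma_r(T)|\geq t$ whenever $T\cap C_r=\emptyset$ and $t=|T|\geq\rho m$.

The residues of a randomly ordered support are within total variation distance $O(k(k+n)/m)=o(1)$ of independent uniform residues. Given one element, the same holds for the other $k-1$. For independent uniform residues, symmetry shows that row $r$ is free with probability $1-k/n$. After $k-1$ insertions, rows $r-1$ and $r$ are both free with probability
\[
\Bigl(1-\frac1n\Bigr)^{k-1}\Bigl(1-\frac{k-1}{n-1}\Bigr)\geq\frac\delta e.
\]
Indeed, no residue may equal $r$, and row $r-1$ must be free in the table with row $r$ removed. In this event, inserting a last element $i\notin C_r$ leaves $r$ free. Hence Lemma \ref{lem:hit} applies to $\calE_i=\{S\ni i:r\notin O(S)\}$ with $\beta=\delta/3$.

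Put $c_1=\delta^2/108$. For $\rho m\leq t\leq\lceil m/k\rceil$, Lemma \ref{lem:hit} has $h=c_1N_1kt/m\geq c_1t\log m$, while there are at most $(e/\rho)^t$ sets $T$. So w.h.p.\ $|\Gamma_r(T)|\geq h\geq t$ for all these sets and all $r$. By monotonicity, larger sets have $|\Gamma_r(T)|\geq c_1N_1$.

Only the case $t>c_1N_1$ is left. If it occurs, then $t>c_1m$ and $k\geq(m\log m)/N_1>c_1\log m$. Put $\gamma=\varepsilon\delta/8$. The probability that some such $T$ is missed by more than $\gamma N_1$ supports is at most $2^{m+N_1}e^{-c_1k\gamma N_1}=o(1)$. Also, w.h.p.\ $|J_r|\geq(1-k/n-\gamma)N_1$ for all $r$. Hence
$|\Gamma_r(T)|\geq(1-k/n-2\gamma)N_1\geq m\geq t$.

\paragraph{Step 2: few atoms can move.}
For $J\subset[N]$, let $T_J$ be the set of $i$ such that $b_i\notin\R a_i$ for some $B\in\calK_J$. We claim that w.h.p.
\begin{equation}\label{eq:moving}
|T_{[N]\setminus\{j_0\}}|<\sqrt\rho\,m\quad\text{for all }j_0\in[N].
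\end{equation}
Condition on the first $N_1$ supports, assuming that the conclusion of Step 1 holds. Fix $j_0$ and start with $J=[N_1]\setminus\{j_0\}$, so that $\dim\calK_J\leq m+n\rho m+n$. Add the remaining samples other than $j_0$ one at a time. There are at least $cm$ of them.

Let $\F$ be the field generated by $A$ and the codes in $J$. The space $\calK_J$ has a basis over $\F$. For each $i\in T_J$, choose a matrix $B\in\calK_J$ over $\F$ with $b_i\notin\R a_i$. Suppose that the first element drawn for the next support $S_j$ is $i\in T_J$. By Lemma \ref{lem:subspace} in $\R^n/\R a_i$, we have $b_i\notin W_j$ with probability at least $1-(k-1)/(n-1)\geq\delta$. In that event $Bx_j\notin W_j$, since the nonzero entries of $x_j$ are algebraically independent over $\F$.

Thus, as long as $|T_J|\geq\sqrt\rho\,m$, each step lowers $\dim\calK_J$ with conditional probability at least $\delta\sqrt\rho$. The dimension can drop at most $n\rho m+n=o(\sqrt\rho\,m)$ times, and $T_J$ only shrinks. By the Chernoff bound, \eqref{eq:moving} fails for this $j_0$ with probability at most $e^{-c\sqrt\rho\,m}$. A union bound proves the claim.

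\paragraph{Step 3: no atom can move.}
Fix a set $T$ of size $1\leq t\leq\sqrt\rho\,m$. Let $Z_j=|S_j\cap T|$ if this number is at least $2$, and let $Z_j=0$ otherwise. Put $\mu=kt/m$ and $z=(m/t)^{1/3}$. Then $z\mu\leq1$ and $N(z\mu)^2=tdk(t/m)^{1/3}\leq t$. Since $\Prob(|S_j\cap T|=s)\leq\mu^s/s!$, we have $\E z^{Z_j}\leq1+(z\mu)^2$. Markov's inequality gives
\[
\Prob\Bigl(\sum_jZ_j\geq6t\Bigr)\leq e^t(t/m)^{2t}.
\]
There are at most $(em/t)^t$ sets of size $t$, and $\sum_{1\leq t\leq\sqrt\rho m}(e^2t/m)^t=o(1)$. So w.h.p.\ every such $T$ has an element $i$ for which at most five supports contain both $i$ and another element of $T$.

Suppose that $T=T_{[N]\setminus\{j_0\}}$ is nonempty. By \eqref{eq:moving}, it has such an element $i$. Take $B\in\calK_{[N]\setminus\{j_0\}}$ with $b_i\notin\R a_i$. At least $d_{\min}-6$ indices $j\neq j_0$ have $S_j\cap T=\{i\}$. For each of them, the other columns of $B_{S_j}$ are multiples of their atoms, so $Bx_j\in W_j$ forces $b_i\in W_j$. The plane spanned by $a_i$ and $b_i$ therefore lies in at least $d_{\min}-6$ of the $W_j$. This plane contains a vector that is not a multiple of any atom, contrary to Lemma \ref{lem:separation}. Hence $T$ is empty, and $\dim\calK_{[N]\setminus\{j_0\}}=m$. \qed

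\begin{thebibliography}{99}\small
\bibitem{OF} B.~A. Olshausen and D.~J. Field, ``Emergence of simple-cell receptive field properties by learning a sparse code for natural images,'' \emph{Nature}, vol.~381, 1996.
\bibitem{GTC} P.~Georgiev, F.~Theis, and A.~Cichocki, ``Sparse component analysis and blind source separation of underdetermined mixtures,'' \emph{IEEE Trans. Neural Netw.}, vol.~16, 2005.
\bibitem{AEB} M.~Aharon, M.~Elad, and A.~M. Bruckstein, ``On the uniqueness of overcomplete dictionaries, and a practical way to retrieve them,'' \emph{Linear Algebra Appl.}, vol.~416, 2006.
\bibitem{LLB} Y.~Li, K.~Lee, and Y.~Bresler, ``A unified framework for identifiability analysis in bilinear inverse problems with applications to subspace and sparsity models,'' arXiv:1501.06120, 2015.
\bibitem{HS} C.~J. Hillar and F.~T. Sommer, ``When can dictionary learning uniquely recover sparse data from subsamples?'' \emph{IEEE Trans. Inf. Theory}, vol.~61, 2015.
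\bibitem{GH} C.~J. Garfinkle and C.~J. Hillar, ``On the uniqueness and stability of dictionaries for sparse representation of noisy signals,'' \emph{IEEE Trans. Signal Process.}, vol.~67, 2019.
\bibitem{SWW} D.~A. Spielman, H.~Wang, and J.~Wright, ``Exact recovery of sparsely-used dictionaries,'' in \emph{Proc. COLT}, 2012.
\bibitem{CG} J.~E. Cohen and N.~Gillis, ``Identifiability of complete dictionary learning,'' \emph{SIAM J. Math. Data Sci.}, vol.~1, 2019.
\bibitem{AGM} S.~Arora, R.~Ge, and A.~Moitra, ``New algorithms for learning incoherent and overcomplete dictionaries,'' in \emph{Proc. COLT}, 2014.
\bibitem{AV} P.~Awasthi and A.~Vijayaraghavan, ``Towards learning sparsely used dictionaries with arbitrary supports,'' in \emph{Proc. FOCS}, 2018.
\bibitem{SH} Y.~Sun and K.~Huang, ``Global identifiability of overcomplete dictionary learning via L1 and volume minimization,'' in \emph{Proc. ICLR}, 2025.
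\bibitem{SK} A.~Sakata and Y.~Kabashima, ``Sample complexity of Bayesian optimal dictionary learning,'' in \emph{Proc. ISIT}, 2013.
\bibitem{KMZ} F.~Krzakala, M.~M\'ezard, and L.~Zdeborov\'a, ``Phase diagram and approximate message passing for blind calibration and dictionary learning,'' in \emph{Proc. ISIT}, 2013.
\bibitem{KKMSZ} Y.~Kabashima, F.~Krzakala, M.~M\'ezard, A.~Sakata, and L.~Zdeborov\'a, ``Phase transitions and sample complexity in Bayes-optimal matrix factorization,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, 2016.
\bibitem{MKMZ} A.~Maillard, F.~Krzakala, M.~M\'ezard, and L.~Zdeborov\'a, ``Perturbative construction of mean-field equations in extensive-rank matrix factorization and denoising,'' \emph{J. Stat. Mech.}, 2022.
\bibitem{STW} M.~Sitharam, M.~Tarifi, and M.~Wang, ``An incidence geometry approach to dictionary learning,'' in \emph{Proc. CCCG}, 2014.
\bibitem{Con} R.~Connelly, ``Generic global rigidity,'' \emph{Discrete Comput. Geom.}, vol.~33, 2005.
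\bibitem{Hen} B.~Hendrickson, ``Conditions for unique graph realizations,'' \emph{SIAM J. Comput.}, vol.~21, 1992.
\bibitem{GTT} S.~J. Gortler, L.~Theran, and D.~P. Thurston, ``Generic unlabeled global rigidity,'' \emph{Forum Math. Sigma}, vol.~7, 2019.
\bibitem{BGM} J.~Brakensiek, S.~Gopi, and V.~Makam, ``Generic Reed--Solomon codes achieve list-decoding capacity,'' in \emph{Proc. STOC}, 2023.
\bibitem{RBG} L.~R\'onyai, L.~Babai, and M.~K. Ganapathy, ``On the number of zero-patterns of a sequence of polynomials,'' \emph{J. Amer. Math. Soc.}, vol.~14, 2001.
\bibitem{Knuth} D.~E. Knuth, \emph{The Art of Computer Programming, Vol.~3: Sorting and Searching}, 2nd ed. Addison-Wesley, 1998.
\end{thebibliography}

\end{document}
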